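\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{colorlinks, citecolor=blue, linkcolor=black}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\define}{\textit}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\mo}{{-1}}
\newcommand{\bk}[1]{\langle #1 \rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spi}{s\pi}
\newcommand{\E}{\mathbb E}

\title{On the ranks of relatively one-ended subgroups of free groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
  The primitivity rank $\pi(w)$ of a word $w$ and its stable version
  $\spi(w)$ measure how small a subgroup of a free group can be if it
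  is one ended relative to $w$, or relative to powers of conjugates of
  $w$. Wilton conjectured that $\spi(w)=\pi(w)-1$. We disprove this
  and determine exactly how the two invariants are related: on words
  of primitivity rank $r\geq 3$, the values of $\spi$ are precisely
  the rational numbers in $(1,r-1]$. The same construction disproves
  the conjecture of Hanany and Puder on the characters of word-random
  permutations.
\end{abstract}

\section{Introduction}

A group is \define{one ended relative to} a collection $\calH$ of
subgroups if it has a global fixed point whenever it acts on a
simplicial tree with finite edge stabilizers and with the members of
$\calH$ elliptic. This notion controls the ends of graphs of groups
with infinite cyclic edge groups: the fundamental group is one ended
exactly when each vertex group is one ended relative to its incident
edge groups. The criterion goes back to Shenitzer \cite{Shenitzer} and
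Swarup \cite{Swarup}. It is due to Wilton
\cite[Theorem 18]{Wilton-one-ended} for free vertex groups and to
Touikan \cite[Corollary 1.5]{Touikan} in general.

Let $F$ be a finitely generated free group, and let $w\in F$ be
non-trivial and not a proper power. The criterion recognizes the one
ended subgroups of the double $F*_{\bk w}F$, but it does not say how
small they can be. The following definitions make that question
precise.

\begin{defn}\label{defn:system}
  A \define{$w$-system} is a pair $(H,E)$, where $H\leq F$ is finitely
  generated and $E\subset H\backslash F$ is a non-empty finite set
  with $Ew=E$. Its \define{degree} is $|E|$. A $\bk w$-orbit in $E$
  which has size $j$ and contains $Hg$ determines the $H$-conjugacy
  class of $gw^jg^\mo$, called an \define{elevation} of $w$. The
  system is \define{irreducible} if $H$ is not cyclic and is one ended
  relative to the cyclic subgroups generated by these elevations.
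\end{defn}

The double of $H$ along the elevations embeds in $F*_{\bk w}F$ and has
Euler characteristic $-2(\rk H-1)$. For non-cyclic $H$, it is one
ended exactly when the system is irreducible.

\begin{defn}\label{defn:ranks}
  The \define{primitivity rank} and the \define{stable primitivity
    rank} of $w$ are
  \[
    \pi(w)=\min_{|E|=1}\ \rk H
    \qquad\text{and}\qquad
    \spi(w)=\inf\ \frac{\rk H-1}{|E|},
  \]
  where $(H,E)$ ranges over irreducible $w$-systems. Both are infinite
  if $w$ is primitive.
\end{defn}

The first invariant is due to Puder \cite{Puder}; Lemma
\ref{lem:degree-one} recalls his formulation. The second is due to
Wilton \cite{Wilton-curvature}, for whom $1-\spi(w)$ is the maximal
irreducible curvature of the presentation complex of
$F/\langle\!\langle w\rangle\!\rangle$. We follow the description of
it given by Puder and Shomroni \cite{PS}.

Clearly $\spi(w)\leq\pi(w)-1$. In the other direction, $\spi(w)\geq1$
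by the solution of Wise's $w$-cycles conjecture \cite{HW,LW-stackings}.
More precisely, the dependent subgroup theorem of Louder and Wilton
\cite{LW-negative} implies that every irreducible system satisfies
\begin{equation}\label{eq:LW}
  \rk H-1\ \geq\ |E|+\pi(w)-2.
\end{equation}
When $\spi(w)$ is finite, the infimum defining it is attained
\cite{Wilton-rationality}; see also \cite{LW-uniform,PS}. So it is
rational, and it equals $1$ if and only if $\pi(w)=2$. Wilton
conjectured that
\[
  \spi(w)=\pi(w)-1
\]
for all $w$ \cite{Wilton-curvature}; see also \cite{PS}. In other
words, systems of higher degree should never be more economical than
those of degree one.

Our main result, Theorem \ref{thm:main} in Section \ref{sec:main},
computes both invariants for a three-parameter family of words. A
short member of the family already settles the conjecture.

\begin{cor}\label{cor:example}
  The word $w=a\,t\,(a^2x^2)^2\,t^\mo$ in the free group on $a,x,t$
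  has $\pi(w)=3$ and $\spi(w)=3/2$.
\end{cor}

The whole family shows that the restrictions recalled above are the
only ones.

\begin{cor}\label{cor:range}
  Let $r\geq 3$ be an integer and let $q$ be a real number. There is a
  word $w$ in a finitely generated free group with $\pi(w)=r$ and
  $\spi(w)=q$ if and only if $q$ is rational and $1<q\leq r-1$.
\end{cor}

\begin{proof}
  Necessity follows from (\ref{eq:LW}), the attainment of the infimum,
  and the inequality $\spi\leq\pi-1$. For sufficiency, put $m=r-2$ and
  write $q-1=p/k$ with positive integers $p,k$. After multiplying both
  by $m$ we may assume $p\geq m$. Theorem \ref{thm:main} provides a
  word with
  \[
    \pi(w)=2+\min\{m,p\}=r,\qquad \spi(w)=1+\min\{m,p/k\}=q.\qedhere
  \]
\end{proof}

In particular, no lower bound on $\pi(w)$ keeps $\spi(w)$ away from
$1$. The examples also give equality in (\ref{eq:LW}) for every degree
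and every primitivity rank $r\geq3$.

Much of the interest in these invariants comes from random
permutations. Substitute independent uniform elements of $S_N$ for the
letters of $w$, and let $\E_w[\chi]$ be the expected value of a
character $\chi$ on the result. For a fixed partition $\mu$, the
irreducible characters indexed by $(N-|\mu|,\mu)$ form a
\define{stable irreducible character}, whose dimension has order
$N^{|\mu|}$. Hanany and Puder \cite[Conjecture 1.13]{HP} conjectured
that every stable irreducible character satisfies
\begin{equation}\label{eq:HP}
  \E_w[\chi]=O\left((\dim\chi)^{1-\pi(w)}\right)
  \quad\text{as } N\to\infty.
\end{equation}
For $|\mu|=1$ this is a theorem of Puder and Parzanchevski \cite{PP}.
For $|\mu|\geq 2$ and $w$ not a proper power, Hanany and Puder proved
the bound $O(N^{-\pi(w)})$, and Cassidy \cite{Cassidy} proved the
bound $O(1/\dim\chi)$.

Let $\lambda_k$ be the character of the $k$-th exterior power of the
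standard $(N-1)$-dimensional representation. It is the stable
irreducible character with $\mu=(1^k)$.

\begin{thm}\label{thm:characters}
  For $p,k\geq1$, the word
  $w=a\,t\,(a^kx_1^2\cdots x_p^2)^2\,t^\mo$ has $\pi(w)=p+2$ and
  \[
    \E_w[\lambda_k]=(-1)^{k-1}\,k!\,N^{-k-p}\left(1+O(1/N)\right).
  \]
  Hence (\ref{eq:HP}), which predicts $O(N^{-k-kp})$, fails whenever
  $k\geq2$.
\end{thm}

Here $|\E_w[\lambda_k]|$ has order $(\dim\lambda_k)^{-1-p/k}$. Letting
$k$ grow shows that the exponent in Cassidy's bound cannot be improved
by any positive amount depending only on $\pi(w)$. Taking $k=2$ shows
that the bound $O(N^{-\pi(w)})$ is sharp for every $\pi(w)\geq3$. The
exponent $1+p/k$ equals $\spi(w)$, in agreement with the proposal in
\cite{PS} that $\spi$ governs this decay. Our proof of Theorem
\ref{thm:characters} is a direct calculation and does not use that
connection.

The examples have the form $w=u\,t\,v^2t^\mo$. Joining two conjugacy
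classes by a new letter $t$ is a familiar device in the study of
stable commutator length \cite{Calegari}. In an irreducible system,
each lift of $u$ has to lie on the boundary of a surface, and each
surface adds to the rank. A lift of $v^2$ needs no surface, since it
can run twice around a single circle. We choose $v$ so that one
surface can serve $k$ lifts of $u$ at once. A system of degree one
must pay for the whole surface, whereas a system of degree $k$ shares
the cost. To prove that nothing better is possible we examine covers
of a graph of spaces, in the manner of \cite{Wilton-one-ended}.

Wilton's conjecture would have implied Heuer's conjecture \cite{Heuer}
that $\mathrm{scl}(w)\geq(\pi(w)-1)/2$. Our words do not lie in the
commutator subgroup, and we do not settle that conjecture.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Systems of degree one}

For a single non-trivial element $h$ of a finitely generated free
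group $H$, being one ended relative to $\bk h$ means that $h$ lies in
no proper free factor of $H$.

\begin{lem}\label{lem:degree-one}
  The number $\pi(w)$ is the least rank of a subgroup of $F$ that
  contains $w$ as a non-primitive element.
\end{lem}

\begin{proof}
  If $(H,\{Hg\})$ is irreducible, then $w$ is a non-primitive element
  of $g^\mo Hg$. Conversely, suppose $H$ has least rank among the
  subgroups containing $w$ as a non-primitive element. It is not
  cyclic, because $w$ is not a proper power. The element $w$ is
  non-primitive in every free factor of $H$ containing it, so no
  proper free factor contains it. Thus $(H,\{H\})$ is irreducible.
\end{proof}

\subsection{Free edges}

An edge of a $2$-complex is \define{free} if it meets the boundary of
no $2$-cell in its interior. The next lemma contains everything we
need from irreducibility.

\begin{lem}\label{lem:free-edges}
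  Let $(H,E)$ be an irreducible system. Let $Y$ be a connected
  $2$-complex with fundamental group $H$, and let $\gamma$ be a
  collection of closed edge paths representing the elevations, one for
  each orbit in $E$.
  \begin{enumerate}[(a)]
  \item\label{it:once} No free edge of $Y$ is traversed exactly once
    in total by $\gamma$.
  \item\label{it:component} If a subcomplex $Y_0$ contains $\gamma$
    and all the $2$-cells of $Y$, then $\gamma$ lies in a single
    component $W$ of $Y_0$, and $\pi_1(W)\to H$ is an isomorphism.
  \end{enumerate}
\end{lem}

\begin{proof}
  Suppose a free edge is traversed exactly once, by the path
  representing the elevation $h$. Removing the interior of this edge
  leaves a connected complex $Y'$, and $H=\pi_1(Y')*\bk h$. The other
  elevations are conjugate into $\pi_1(Y')$, which is non-trivial
  since $H$ is not cyclic. This contradicts irreducibility and proves
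  (\ref{it:once}).

  For (\ref{it:component}), regard the components of $Y_0$ and the
  vertices outside $Y_0$ as vertex spaces. The remaining edges exhibit
  $H$ as the fundamental group of a graph of groups with trivial edge
  groups, in which the elevations are elliptic. So $H$ fixes a vertex
  of the Bass--Serre tree. A non-trivial element fixes at most one
  vertex, so every path of $\gamma$ lies in the corresponding vertex
  space.
\end{proof}

\subsection{Non-compact surfaces}

The following fact is standard. We include a proof because we need the
boundary to stay fixed.

\begin{lem}\label{lem:spine}
  A connected non-compact triangulated surface $S$ strongly
  deformation retracts onto a subgraph of its $1$-skeleton that
  contains $\partial S$.
\end{lem}

\begin{proof}
  The dual graph of the triangulation is connected, infinite and
  locally finite. Choose a maximal family of disjoint rays in it. The
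  components of their complement are finite. Take a spanning tree in
  each of these components and join it by one edge to one of the rays.
  The result is a spanning forest whose components are one ended
  trees.

  Let $\Theta$ be the graph consisting of all vertices of $S$ and all
  edges not crossed by this forest. It contains $\partial S$. Cutting
  $S$ along $\Theta$ gives one closed half-plane for each component of
  the forest. Retract each half-plane onto its boundary line.
\end{proof}

\subsection{Whitehead graphs}

Fix a basis of a free group $H$ and a finite collection of cyclically
reduced words. The \define{Whitehead graph} of the collection has as
vertices the basis elements and their inverses. It has an edge from
$g^\mo$ to $h$ for each occurrence of $gh$ as a cyclic subword.
Whitehead's lemma, in the form proved in \cite{Stallings-Whitehead},
says that if $H$ splits freely relative to the words, then this graph
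is disconnected or has a cut vertex. We will use it as follows.

\begin{lem}\label{lem:whitehead}
  If $\rk H\geq 2$ and the Whitehead graph contains a cycle passing
  exactly once through every vertex, then $H$ is one ended relative to
  the words.
\end{lem}

\section{The statement and proof of the main theorem}\label{sec:main}

Fix integers $p,k\geq1$ and a parameter
$m\in\{1,2,\ldots\}\cup\{\infty\}$. If $m$ is finite, let $F$ be free
on $y_0,\ldots,y_m,x_1,\ldots,x_p,t$ and put $u=y_0^2\cdots y_m^2$. If
$m=\infty$, let $F$ be free on $a,x_1,\ldots,x_p,t$ and put $u=a$. In
either case set
\[
  v=u^kx_1^2\cdots x_p^2,\qquad w=u\,t\,v^2\,t^\mo.
\]
The word $w$ is cyclically reduced and contains the letter $t^\mo$
exactly once, so it is not a proper power.

\begin{thm}[Main Theorem]\label{thm:main}
  For this word $w$:
  \begin{enumerate}[(i)]
  \item\label{it:pi} $\pi(w)=2+\min\{m,p\}$;
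  \item\label{it:spi} $\spi(w)=1+\min\{m,p/k\}$;
  \item\label{it:system} there is an irreducible $w$-system $(H,E)$
    with $|E|=k$ and $\rk H=k+p+1$.
  \end{enumerate}
\end{thm}

Corollary \ref{cor:example} is the case $m=\infty$, $p=1$, $k=2$.

\begin{proof}
  We first construct the systems that give the upper bounds, and then
  show that no irreducible system does better.

  \medskip\noindent\textbf{A system of degree $k$.}
  The subgroup $F_1=\bk{u,x_1,\ldots,x_p,t}$ is free on the listed
  elements. Put $z_i=u^i\,t\,v\,t^\mo u^{-i}$ for $1\leq i\leq k-1$,
  and let
  \[
    H=\bk{u^k,\ x_1,\ldots,x_p,\ t,\ z_1,\ldots,z_{k-1}}\leq F_1.
  \]
  This subgroup is represented by the following graph, labelled by the
  basis of $F_1$. Start with a cycle of $k$ edges labelled $u$, whose
  vertices are $0,\ldots,k-1$. At the base vertex $0$, attach loops
  labelled $x_1,\ldots,x_p,t$. At each vertex $i\neq0$, attach an
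  outgoing $t$-edge leading to the base point of a new cycle that
  reads $v$.

  This graph is folded in the sense of Stallings
  \cite{Stallings-graphs}. Therefore the listed generators are a basis
  of $H$, so $\rk H=k+p+1$, and the cosets $Hu^i$ with $0\leq i<k$ are
  distinct. Let $E$ be the set of these cosets. For $0\leq i\leq k-2$
  we have $u^iw=z_{i+1}^2u^{i+1}$. Also
  $u^{k-1}w=u^k\,t\,v^2t^\mo\in H$, since $v\in H$. So $w$ permutes $E$
  cyclically, and $(H,E)$ is a system of degree $k$. Its only
  elevation is
  \[
    w^k=z_1^2\cdots z_{k-1}^2\;u^k\,t\,v^2t^\mo.
  \]

  Now observe that
  \[
    u^k=(vx_p^\mo v^\mo)^2\cdots(vx_1^\mo v^\mo)^2\,v.
  \]
  Put $\ell=k+p-1$, and let $s_1,\ldots,s_\ell$ be the elements
  \[
    z_1,\ \ldots,\ z_{k-1},\ vx_p^\mo v^\mo,\ \ldots,\ vx_1^\mo v^\mo,
  \]
  in this order. Then $s_1,\ldots,s_\ell,v,t$ is another basis of $H$,
  and in it
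  \[
    w^k=s_1^2\cdots s_\ell^2\;v\,t\,v^2t^\mo.
  \]
  The Whitehead graph of this word contains the cycle
  \[
    t,\ s_1,\ s_1^\mo,\ \ldots,\ s_\ell,\ s_\ell^\mo,\ v,\ t^\mo,\
    v^\mo,\ t.
  \]
  By Lemma \ref{lem:whitehead} the system is irreducible. This proves
  (\ref{it:system}) and shows that $\spi(w)\leq 1+p/k$.

  \medskip\noindent\textbf{Systems of degree one.}
  If $w$ were primitive in $F_1$, then $H\cap\bk w=\bk{w^k}$ would be
  a free factor of $H$ by the Kurosh theorem. We have just seen that
  it is not. Lemma \ref{lem:degree-one} gives
  $\pi(w)\leq\rk F_1=p+2$.

  If $m$ is finite, then $w=y_0^2\cdots y_m^2\,(tvt^\mo)^2$ is a
  product of squares in the subgroup $\bk{y_0,\ldots,y_m,tvt^\mo}$. It
  is trivial in the mod $2$ homology of this subgroup, and so is not
  primitive there. Hence $\pi(w)\leq m+2$ and $\spi(w)\leq m+1$. We
  now have the upper bounds in (\ref{it:pi}) and (\ref{it:spi}).

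  \medskip\noindent\textbf{A graph of spaces.}
  Let $U$ be a circle with a base point $o$. If $m$ is finite, let $P$
  be the compact surface with $m+1$ cross-caps and one boundary
  component, and glue $\partial P$ to $U$ by a homeomorphism. If
  $m=\infty$, omit $P$. Let $Q$ be the compact surface with $p$
  cross-caps and two boundary components. Glue its first boundary
  component to $U$ by a covering map of degree $k$, and call the
  second one $V$. Finally attach an edge $\tau$ from $o$ to a point of
  $V$. Call the resulting complex $Z$, and triangulate the surfaces
  compatibly with the gluing maps. Note that
  \[
    \chi(P)=-m,\qquad \chi(Q)=-p.
  \]

  By van Kampen's theorem we may identify $\pi_1(Z,o)$ with $F$ so
  that $U$ represents $u$ and the loop $\tau V\tau^\mo$ represents
  $tvt^\mo$. Then $w$ is represented by the loop that goes once around
  $U$, along $\tau$, twice around $V$, and back along $\tau$.

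  From now on $(H,E)$ is an arbitrary irreducible $w$-system, of
  degree $n$. Let $Z_H\to Z$ be the cover corresponding to $H$, and
  identify the fibre over $o$ with $H\backslash F$. The lifts of the
  loop $w$ that start at the points of $E$ fit together into a
  collection $\gamma$ of closed paths representing the elevations.

  Each component of the preimage of $U$ or $V$ is a line or a circle.
  There are only finitely many such circles. Indeed, they correspond
  to finite orbits of $u$ or $v$ on $H\backslash F$. Since $u$ and $v$
  are cyclically reduced, such orbits lie in the core of the Schreier
  graph of $H$, which is finite.

  Pulling the cover back to $P$ and to $Q$ gives covering surfaces,
  whose components we call \define{pieces}. The space $Z_H$ is
  obtained from the preimage of $U\cup V\cup\tau$ by attaching the
  pieces along their boundaries. Compact pieces are attached only to
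  circles, so there are finitely many of them. Apply Lemma
  \ref{lem:spine} to every non-compact piece. This gives a deformation
  retraction of $Z_H$ onto a subcomplex $Y$ that contains the preimage
  of $U\cup V\cup\tau$, and all of whose $2$-cells lie in compact
  pieces.

  \medskip\noindent\textbf{The lifts of $\tau$.}
  Every lift of $\tau$ is a free edge of $Y$, and is determined by its
  initial point in $H\backslash F$. The paths $\gamma$ traverse
  forwards, once each, the lifts with initial point in $Eu$. They
  traverse backwards, once each, the lifts with initial point in
  $Ew=E$. Lemma \ref{lem:free-edges}(\ref{it:once}) therefore forces
  \[
    Eu=E.
  \]
  Thus $\gamma$ uses exactly $n$ lifts of $\tau$. The terminal points
  of these lifts are permuted by going twice around $V$, so they lie
  on circles. The set $E$ is the full fibre over $o$ in a union of
  circles over $U$, which we call the \define{marked circles}. The
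  marked circles have total degree $n$ over $U$, and $\gamma$
  traverses each of their edges exactly once.

  \medskip\noindent\textbf{Counting pieces.}
  Let $Y_0\subset Y$ be the union of all the circles, all the compact
  pieces, and the $n$ lifts of $\tau$ used by $\gamma$. By Lemma
  \ref{lem:free-edges}(\ref{it:component}), one component $W$ of $Y_0$
  contains $\gamma$ and has fundamental group $H$. Let $d_P$ and $d_Q$
  be the total degrees over $P$ and $Q$ of the pieces in $W$. If
  $m=\infty$, we read both $d_P$ and $md_P$ as $0$. Since $W$ is a
  finite connected $2$-complex,
  \begin{equation}\label{eq:rank}
    \rk H-1=b_1(W)-1\ \geq\ -\chi(W)=n+m\,d_P+p\,d_Q.
  \end{equation}

  Every marked circle has a compact piece attached to it. Otherwise
  its edges would be free in $Y$ and traversed exactly once,
  contradicting Lemma \ref{lem:free-edges}(\ref{it:once}). Such a
  piece belongs to $W$. If a boundary component of a piece is attached
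  to a marked circle of degree $j$, then it covers that circle, so its
  degree over $U$ is at least $j$. The boundary components of the
  pieces in $W$ that lie over $U$ have total degree $d_P+k\,d_Q$.
  Hence
  \begin{equation}\label{eq:degree}
    d_P+k\,d_Q\ \geq\ n.
  \end{equation}

  Combining (\ref{eq:rank}) and (\ref{eq:degree}) gives
  \[
    \rk H-1\ \geq\ n+\min\{m,p/k\}\,(d_P+k\,d_Q)\ \geq\
    n\left(1+\min\{m,p/k\}\right),
  \]
  which completes the proof of (\ref{it:spi}). If $n=1$, then
  (\ref{eq:degree}) shows that one of the integers $d_P,d_Q$ is
  positive. So (\ref{eq:rank}) gives $\rk H\geq2+\min\{m,p\}$, which
  completes the proof of (\ref{it:pi}).
\end{proof}

\begin{rem}\label{rem:unbranched}
  The elevation constructed above is a proper power of $w$, but the
  conjecture still fails if such elevations are forbidden. Take
  $v=aba^\mo b^\mo$ and $w=a\,t\,v^2t^\mo$. Build $Z$ with no surface
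  $P$, and with $Q$ a pair of pants, two of whose boundary components
  are glued to $U$ by homeomorphisms. The proofs of (\ref{eq:rank})
  and (\ref{eq:degree}) apply unchanged with $p=1$ and $k=2$. They
  give $\pi(w)\geq3$ and $\spi(w)\geq3/2$.

  Now put $c=bab^\mo$ and $z=b\,t\,v\,t^\mo b^\mo$. The subgroup
  $H=\bk{a,c,t,z}$ has rank $4$, as its folded graph shows, and $w$
  fixes each of the two cosets $H$ and $Hb$. The corresponding
  elevations are
  \[
    w=a\,t\,(ac^\mo)^2t^\mo\qquad\text{and}\qquad bwb^\mo=cz^2.
  \]
  Their Whitehead graph contains the cycle
  $a^\mo,t,a,t^\mo,c,z^\mo,z,c^\mo,a^\mo$. So this system is
  irreducible, and $\spi(w)=3/2<\pi(w)-1$.
\end{rem}

\section{Characters of symmetric groups}\label{sec:characters}

We write $\bk{\cdot,\cdot}$ for the inner product of class functions
on $S_N$, and $c_\ell(g)$ for the number of $\ell$-cycles of $g$. For
a class function $f$, put $f^{(j)}(g)=f(g^j)$. The character of the
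standard representation is $\lambda_1=c_1-1$.

We use two classical facts. First, every irreducible character $\psi$
of $S_N$ is afforded by a real representation. Schur's lemma and the
Frobenius--Schur formula therefore give, for fixed $g,h$ and uniformly
random $t,x$,
\begin{equation}\label{eq:averages}
  \E_t\,\psi(g\,t\,h\,t^\mo)=\frac{\psi(g)\psi(h)}{\psi(1)},
  \qquad
  \E_x\,\psi(gx^2)=\frac{\psi(g)}{\psi(1)}.
\end{equation}
Second, for large $N$ each stable irreducible character $\chi^\mu$ is
a polynomial in the $c_\ell$ that does not depend on $N$, and these
polynomials form a basis of $\mathbb Q[c_1,c_2,\ldots]$; see
\cite[\S I.7]{Macdonald} or \cite{HP}. This ring is preserved by
$f\mapsto f^{(j)}$. So, for large $N$, each $(\chi^\mu)^{(j)}$ is a
finite linear combination of stable irreducible characters with
coefficients independent of $N$.

\begin{lem}\label{lem:coefficients}
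  If $k\geq1$ and $N\geq k+2$, then
  \[
    \bk{\lambda_1^{(k)},\lambda_k}=(-1)^{k-1}
    \qquad\text{and}\qquad
    \bk{\lambda_k^{(2)},\lambda_1}=1.
  \]
\end{lem}

\begin{proof}
  For $g\in S_N$, consider the polynomial
  \[
    \Lambda(g)=\sum_{j=0}^{N-1}(-z)^j\lambda_j(g)
    =\frac1{1-z}\prod_{\ell\geq1}(1-z^\ell)^{c_\ell(g)}.
  \]
  The $\lambda_j$ are distinct irreducible characters, and $\lambda_0$
  is trivial. By orthogonality and (\ref{eq:averages}),
  \[
    \E\,\Lambda(g)=1,\qquad \E\,\Lambda(g^2)=\sum_{j=0}^{N-1}(-z)^j.
  \]
  A given point lies in an $\ell$-cycle with probability $1/N$. It
  follows that, for a class function $f$ and $\ell<N$, the mean of
  $\ell c_\ell f$ on $S_N$ equals the mean of $f$ on a uniform element
  of $S_{N-\ell}$ with one $\ell$-cycle adjoined. Adjoining an
  $\ell$-cycle multiplies $\Lambda$ by $1-z^\ell$, so
  $\E[\ell c_\ell\Lambda]=1-z^\ell$.

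  Since $\lambda_1^{(k)}=\sum_{\ell\mid k}\ell c_\ell-1$, we obtain
  \[
    \E[\lambda_1^{(k)}\Lambda]=\sum_{\ell\mid k}(1-z^\ell)-1.
  \]
  The coefficient of $z^k$ is $-1$, which is the first assertion. In
  the same way,
  \[
    \E[(c_1(g)-1)\Lambda(g^2)]
    =(1-z)\sum_{j=0}^{N-2}(-z)^j-\sum_{j=0}^{N-1}(-z)^j.
  \]
  The coefficient of $z^k$ is $(-1)^k$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:characters}]
  The equality $\pi(w)=p+2$ is Theorem \ref{thm:main}(\ref{it:pi})
  with $m=\infty$. Put $v=a^kx_1^2\cdots x_p^2$, and regard the
  letters as independent uniform permutations. Averaging over $t$ with
  (\ref{eq:averages}) gives
  \[
    \E_w[\lambda_k]
    =\frac{\E[\lambda_k(a)\,\lambda_k^{(2)}(v)]}{\lambda_k(1)}.
  \]
  For large $N$, write $\lambda_k^{(2)}=\sum_\mu\alpha_\mu\chi^\mu$.
  This is a finite sum, with coefficients independent of $N$.
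  Averaging over $x_1,\ldots,x_p$ replaces $\chi^\mu(v)$ by
  $\chi^\mu(a^k)/\chi^\mu(1)^p$. Averaging over $a$ then gives
  \[
    \E_w[\lambda_k]=\binom{N-1}{k}^{-1}\sum_\mu
    \frac{\alpha_\mu\,\bk{(\chi^\mu)^{(k)},\lambda_k}}{\chi^\mu(1)^p}.
  \]

  The numerators are independent of $N$ when $N$ is large. The term
  with $\mu=\emptyset$ vanishes, because $\lambda_k$ is orthogonal to
  the trivial character. By Lemma \ref{lem:coefficients}, the term
  with $\mu=(1)$ equals $(-1)^{k-1}(N-1)^{-p}$. Every other term has
  $|\mu|\geq2$, and so is $O(N^{-2p})$. Therefore
  \[
    \E_w[\lambda_k]=\binom{N-1}{k}^{-1}
    \left(\frac{(-1)^{k-1}}{(N-1)^p}+O(N^{-2p})\right)
    =\frac{(-1)^{k-1}k!}{N^{k+p}}\left(1+O(1/N)\right).\qedhere
  \]
\end{proof}

\end{document}
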